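\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Reduction rules for $SL_n$ skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The web bases of the $SL_2$ and $SL_3$ skein algebras come from finitely many local rules, each of which makes a web smaller. We prove that no such rules exist for $SL_n$ when $n\geq 4$, even if any finite collection of webs is admitted as new vertices. More precisely, we show that the number of successive local moves needed to evaluate a closed $SL_n$ web of size $N$ has order exactly $N^{3/2}$ in the worst case. The obstruction is the volume enclosed by a stated web in the weight lattice. For every simple Lie algebra of rank at least three, with arbitrary vertices and with the fundamental modules among the edge labels, the same obstruction excludes a basis of this kind when the rules do not increase cut weights.
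\end{abstract}

\section{Introduction}

Invariant tensors of a quantum group can be drawn as planar graphs called webs. In rank two, Kuperberg \cite{Kup96} found a finite list of relations, each of which trades a small face for simpler webs, and proved that the webs to which no relation applies form a basis. Sikora and Westbury \cite{SW07} used the Diamond Lemma to carry these bases to surfaces. Much of the structure theory of $SL_3$ skein algebras rests on them, including the coordinates of \cite{FS20,SW26}.

L\^e \cite{Le18} added reduction rules along the boundary of a surface in order to decompose the Kauffman bracket skein algebra into triangles, and Higgins \cite{Hig20} did the same for $SL_3$. In both papers the basis of irreducible diagrams is used to prove that the splitting maps are injective. Higgins asks for similar reduction rules for other groups, or for something to take the place of the basis. L\^e and Sikora \cite{LS21} followed the second route for $SL_n$. This paper concerns the first.

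Presentations of the $SL_n$ skein theory are known \cite{Sik05,CKM14}, but for $n\geq4$ the crossingless one contains relations between webs of equal size. For $n=4$, Hagemeyer \cite{Hag18} proved a weaker form of confluence, and Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{GPPSS23} constructed a rotation-invariant basis. Both works use moves that do not simplify a web. This leaves open whether a better presentation exists. One can add larger relations, introduce new vertices, or give vertices different weights. Indeed, Kuperberg needed a new vertex to obtain his rules in type $B_2$.

We prove the following.

\begin{itemize}
\item Let $n\geq4$. Take any finite set of $SL_n$ webs as the vertices of a presentation, with any positive weights, and any finite set of relations that make webs smaller. Then some nonempty closed web cannot be reduced. In particular, the irreducible webs are not a basis (Theorem 1).
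\item If arbitrary relations of a sufficiently large bounded size are allowed, then every closed $SL_n$ web of size $N$ can be evaluated in $O(N^{3/2})$ successive moves. For $n\geq4$ this order cannot be improved (Theorem 2). For $n\leq3$ the order is $N$.
\item For any simple Lie algebra of rank at least three, and with arbitrary invariant tensors as vertices, no finite set of rules that make webs smaller and do not increase cut weights yields a basis. Here we assume that two of the edge labels have linearly independent highest weights (Theorem 3).
\end{itemize}

The idea is as follows. A state on a web assigns a point of the weight lattice to each face. A closed stated web is therefore a polyhedral sphere in that lattice, and in rank three it can enclose a volume. A local relation changes the volume by a bounded amount along at least one of its terms. The surface of a cube has area of order $k^2$ and encloses volume $k^3$, so rules that always lower the area must stop before the volume is gone.

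This is a two-dimensional analogue of the fact that Dehn's algorithm forces a linear isoperimetric inequality. Webs were studied as surfaces in affine buildings by Fontaine, Kamnitzer and Kuperberg \cite{FKK13}, and as minimal disks in \cite{Hag18}. The closest precedent for Theorem 2 is the theorem of Chang and Erickson \cite{CE17} that simplifying a plane curve with $N$ crossings takes $\Theta(N^{3/2})$ homotopy moves in the worst case. Their lower bound uses Arnold's defect and concerns three specific moves, whereas ours must hold for every valid linear relation. For the upper bound we adapt their device of simplifying a subdisk that has many vertices and few ends.

Our results do not exclude reduction systems in which some rules preserve or increase the size. Nor do they exclude a system that uses both vertices that are not positive in the sense of Section 3 and rules that increase cut weights.

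\section{Webs and reduction rules}

We work over a field of characteristic zero. The parameter $q$ is either transcendental over $\mathbb{Q}$ or equal to $1$, and the field contains the roots of $q$ needed for the braiding. Rules defined over a ring of Laurent polynomials with integer coefficients are covered by extension of scalars. Let $\mathfrak{g}$ be a simple Lie algebra.

\begin{definition}
A \textit{calculus} consists of a finite set of simple finite dimensional $U_q\mathfrak{g}$-modules, called \textit{labels}, and a finite set of \textit{vertex types}. Each vertex type is an invariant vector in a tensor product of labels and their duals.

A \textit{web} is a graph embedded in a disk, with oriented labeled edges. Each vertex has a type and a marked corner from which its edges are read. We allow \textit{loops}, which are closed edges without vertices, and \textit{ends} on the boundary of the disk. A web without ends is \textit{closed}. The \textit{size} $|W|$ is the total number of vertices, loops and ends. A \textit{face} is a component of the complement of the web.
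\end{definition}

Contracting the vertex tensors along the edges gives an invariant vector $\langle W\rangle$, the \textit{value} of $W$. The value of a closed web is a scalar.

\begin{definition}
A \textit{rule} is an identity $\langle L\rangle=\sum_j c_j\langle L_j\rangle$ among webs with the same ends. It has \textit{range} $R$ if all these webs have size at most $R$. If $W$ meets a subdisk in a copy of $L$, then the rule \textit{applies} to $W$, and the webs obtained by replacing $L$ by the $L_j$ are the \textit{children} of $W$.

A \textit{reduction system} is a finite set of rules. A web is \textit{irreducible} if none of them applies. The system is \textit{shrinking} if the vertex types can be given positive weights so that the pair
$$(\text{total weight of the vertices},\ \text{number of components})$$
decreases lexicographically from each web to each of its children.
\end{definition}

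The circle, bigon and square relations for $SL_3$ form a shrinking system. We will use the shrinking condition only through the next observation.

\begin{proposition}
For a shrinking system there is a constant $C$ such that every chain of successive children of a web $W$ has length at most $C|W|$.
\end{proposition}

\begin{proof}
There are finitely many rules, so a step that lowers the weight lowers it by at least some fixed $\delta>0$. Hence there are $O(|W|)$ such steps. Each creates a bounded number of components, and every other step lowers the number of components.
\end{proof}

For $SL_n$ we use the labels $\Lambda^k$, $1\leq k\leq n-1$, the quantum exterior powers of the defining module. We refer to $\Lambda^k$ as the label $k$. The wedge pairing identifies $(\Lambda^k)^*$ with $\Lambda^{n-k}$, so we may reverse an edge and replace $k$ by $n-k$. This affects the value of a web only by an overall sign, which plays no role below.

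The \textit{standard calculus} \cite{CKM14} has a trivalent vertex for each triple of outgoing labels with sum $n$ or $2n$. Up to reversal of edges, these are the wedge products $\Lambda^a\otimes\Lambda^b\to\Lambda^{a+b}$ and the corresponding splittings. We write $H$ for the standard web in which two edges labeled $1$ merge into an edge labeled $2$ and then split again.

\section{States}

In this section $\mathfrak{g}=\mathfrak{sl}_n$. The module $\Lambda^k$ has a basis $e_S$ indexed by the $k$-element subsets of $\{1,\dots,n\}$. For a sequence of subsets we set
$$\epsilon(S_1,\dots,S_m)=(-1)^{\#\{(i,j,x,y)\,:\ i<j,\ x\in S_i,\ y\in S_j,\ x>y\}}.$$

\begin{definition}
An invariant vector in $\Lambda^{k_1}\otimes\dots\otimes\Lambda^{k_m}$ is \textit{positive} if it can be rescaled so that the coefficient of each $e_{S_1}\otimes\dots\otimes e_{S_m}$ either vanishes or is an element of $\mathbb{Q}[q^{\pm1}]$ whose value at $q=1$ is nonzero with sign $\epsilon(S_1,\dots,S_m)$. A calculus is positive if all of its vertex types are.

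A \textit{state} of a web assigns a $k$-element subset to each edge labeled $k$, in such a way that the corresponding coefficient of every vertex tensor is nonzero. Reversing an edge replaces its subset by the complement.
\end{definition}

The coefficients of $\langle W\rangle$ are indexed by the assignments $b$ of subsets to the ends. The coefficient at $b$ is a sum of nonzero terms, one for each state extending $b$. We need to know that these terms do not cancel. For standard webs this is known; see for instance \cite{FLL19}.

\begin{proposition}
\begin{itemize}
\item[(a)] The value of a web in a positive calculus is positive. Its coefficient at $b$ is nonzero if and only if $b$ extends to a state.
\item[(b)] The standard calculus is positive.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), it suffices to show that at $q=1$ every state extending $b$ contributes with sign $\pm\epsilon(b)$, where $\pm$ depends only on the web.

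Call a sequence of subsets \textit{$j$-balanced} if each of $1,\dots,n$ occurs in exactly $j$ of its terms. An invariant vector involves only balanced sequences. Suppose that the concatenation $UU'$ is balanced and that $B$ is $j$-balanced. Counting inversions gives
\begin{equation}
\epsilon(UBU')=\epsilon(UU')\,\epsilon(B)\,(-1)^{jt},\qquad t=\sum_{x\in U}(x-1)+\sum_{y\in U'}(n-y),
\end{equation}
where elements are counted with multiplicity. Since $UU'$ is balanced, the parity of $t$ depends only on the cardinalities of the subsets.

Draw the web with all ends at the top and with all edges leaving each vertex upwards. Read from the bottom, it is a succession of vertices, cups and caps. A vertex inserts a balanced block $B$ with a coefficient of sign $\epsilon(B)$. Up to a fixed sign, a cup inserts and a cap deletes a block $B=(S,S^c)$ with coefficient $\epsilon(B)$. By (1), the product of these signs is $\pm\epsilon(b)$, as required.

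For (b), the nonzero coefficients of a trivalent vertex are signed powers of $q$, so we may set $q=1$. Write $[S_1,\dots,S_m]$ for $\epsilon(S_1,\dots,S_m)\,e_{S_1}\otimes\dots\otimes e_{S_m}$. A vertex with label sum $n$ is the sum of $[S_1,S_2,S_3]$ over ordered partitions with the given cardinalities. A vertex with label sum $2n$ is obtained from two adjacent cups by wedging the two middle factors. The wedge product sends $[\dots,S,T,\dots]$ to $[\dots,S\cup T,\dots]$ or to zero, so it preserves positivity.
\end{proof}

Thus any finite collection of standard webs, regarded as new vertices, forms a positive calculus.

Let $P=\mathbb{Z}^n/\mathbb{Z}(1,\dots,1)$ be the weight lattice. The weight of a subset is the class of its indicator vector. In a state, the outgoing weights at each vertex add up to zero. Since the disk is simply connected, there is a \textit{height function} $h$ from the faces to $P$ that increases by the weight of an edge when we cross that edge from its left to its right. It is unique up to a constant.

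\section{The volume of a web}

The following definition makes sense in any calculus.

\begin{definition}
Let $F$ be a function from the faces of a web $W$ to $\mathbb{R}^3$. For a vertex $v$ of valence $r$, let $a_1,\dots,a_r$ be the values of $F$ at its corners, read counterclockwise from the marked corner. We define
$$\vol(W,F)=\sum_v\ \sum_{i=2}^{r-1}\det(a_1,a_i,a_{i+1}).$$
\end{definition}

For a closed web, this is six times the signed volume enclosed by the image of the dual surface.

\begin{proposition}
Suppose that $(W,F)$ and $(W',F')$ agree outside a subdisk $D$ and on its boundary. Suppose also that inside $D$ both webs have size at most $R$, and that both functions change by a vector of length at most $B$ across each edge. Then $|\vol(W,F)-\vol(W',F')|$ is bounded in terms of $R$, $B$ and the calculus.
\end{proposition}

\begin{proof}
Only the vertices in $D$ contribute to the difference. For $u\in\mathbb{R}^3$ we have
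$$\det(a+u,b+u,c+u)=\det(a,b,c)+u\cdot(a\times b+b\times c+c\times a).$$
So translating $F$ by $u$ adds $u\cdot\sum_i a_i\times a_{i+1}$ to the contribution of a vertex, with indices read cyclically. When we sum over the vertices in $D$, the two terms belonging to an internal edge cancel. What remains is $u\cdot\sum_i x_i\times x_{i+1}$, where the $x_i$ are the successive values of $F$ along $\partial D$. An arc without vertices contributes two cancelling terms to this last sum.

The result is the same for $F'$, so the difference of volumes is unchanged when we translate both functions. We may therefore assume that they vanish at a point of $\partial D$. Then all their values in $D$ are bounded, and so is the number of determinants.
\end{proof}

Now let $n\geq4$, and define
$$\pi:P\to\mathbb{Z}^3,\qquad \pi(x)=(x_1-x_4,\ x_2-x_4,\ x_3-x_4).$$
The \textit{volume} of a state of a closed $SL_n$ web is $\vol(W,\pi\circ h)$. By the computation above, it does not depend on the constant in $h$.

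\begin{proposition}
Fix a positive calculus and a range $R$. There is a constant $C$ with the following property. If a closed web has a state of volume $V$, and a rule of range $R$ is applied to it, then some child has a state whose volume differs from $V$ by at most $C$.
\end{proposition}

\begin{proof}
Let the rule be $\langle L\rangle=\sum_j c_j\langle L_j\rangle$, and let $b$ be the restriction of the state to the ends of $L$. By Proposition 2, the coefficient of $\langle L\rangle$ at $b$ is nonzero. Hence some $\langle L_j\rangle$ has a nonzero coefficient at $b$, and $b$ extends to a state of $L_j$. Glue this to the old state outside $L$ and apply Proposition 3.
\end{proof}

No assumption is made here about the signs of the coefficients $c_j$.

\begin{proposition}
For $n\geq4$ and $k\geq1$ there is a closed standard web $Q_k$, made of $6k^2$ copies of $H$ joined by edges labeled $1$, that has a state of volume $\pm6k^3$.
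\end{proposition}

\begin{proof}
On the surface of the cube $[0,k]^3$, draw the $3k$ circles on which one coordinate belongs to $\frac12+\mathbb{Z}$. Give a circle on which $x_i$ is constant the label $1$ and the subset $\{i\}$, and orient it so that $x_i$ is larger on its right. There is one crossing at the center of each unit square. Replace each crossing by $H$. Where circles with subsets $\{i\}$ and $\{j\}$ crossed, we have $i\neq j$, and we give the middle edge of $H$ the subset $\{i,j\}$. This defines a state. Removing a small open disk from one face gives a web in a disk.

Each face contains exactly one lattice point of the surface of the cube, and we may take $\pi\circ h$ to send the face to that point. The two vertices of each $H$ correspond to two triangles that fill its unit square. These triangles are coherently oriented and cover the surface of the cube once, so the volume is $\pm6k^3$.
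\end{proof}

\section{An irreducible closed web}

\begin{theorem}
Let $n\geq4$. Consider a positive calculus for $SL_n$ in which $\langle H\rangle$ is a linear combination of values of webs. For every shrinking reduction system in this calculus, some nonempty connected closed web is irreducible.
\end{theorem}

\begin{proof}
Adjoin the standard vertices to the calculus. It remains positive, and the expression for $\langle H\rangle$ becomes a rule. Start with $Q_k$ and its state, and apply this rule to the $6k^2$ copies of $H$ one after another. Each time, pass to the child and the state given by Proposition 4. We obtain a stated web of size $O(k^2)$ in the original calculus.

Now apply rules of the system for as long as possible, always choosing the child by Proposition 4. By Proposition 1, we reach an irreducible web after $O(k^2)$ further steps. It has a state whose volume is at least $6k^3-O(k^2)$ in absolute value. For large $k$ it is therefore nonempty.

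An innermost component of this web lies in a disk that meets no other component. Any application of a rule to that component alone can be isotoped into this disk. Thus the component is irreducible.
\end{proof}

\begin{corollary}
There is a positive calculus for $SL_n$ with a shrinking reduction system whose irreducible webs form a basis of every invariant space if and only if $n\leq3$.
\end{corollary}

\begin{proof}
For $n=2,3$ see \cite{Kup96}. For $n\geq4$, the basis property would imply the hypothesis of Theorem 1. The empty web and the web found there would then be two basis elements of a one-dimensional space.
\end{proof}

\begin{remark}
The other rules used in \cite{SW07,Hig20} do not help. A connected closed web has no crossing, no endpoint on the boundary of the surface, and no pair of parallel circles. So a system modeled on those papers, with shrinking rules for crossingless diagrams in the interior, already fails to give a basis of the $SL_n$ stated skein algebra of the monogon.
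\end{remark}

\section{The cost of evaluating a web}

In this section we use the standard calculus and allow all rules of a given range.

\begin{definition}
An \textit{evaluation} of a closed web $W$ is a finite tree of webs with root $W$. Empty webs are leaves, and the children of each nonempty web are those given by one application of a rule. Let $E_R(W)$ be the least height of an evaluation by rules of range $R$. Let $E_R(N)$ be the maximum of $E_R(W)$ over closed webs of size at most $N$.
\end{definition}

For $n\leq3$ and large $R$, the function $E_R(N)$ has order $N$. The upper bound comes from Kuperberg's rules and Proposition 1. The lower bound holds because a disjoint union of $N$ loops has nonzero value and each rule changes the size by a bounded amount.

\begin{theorem}
Let $n\geq4$. For every sufficiently large $R$ there are positive constants $c$ and $C$ such that
$$c\,N^{3/2}\leq E_R(N)\leq C\,N^{3/2}\qquad\text{for all }N\geq1.$$
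\end{theorem}

The lower bound follows from Propositions 4 and 5. The web $Q_k$ has size $12k^2$, and every evaluation of it has a branch along which the volume passes from $\pm6k^3$ to zero in bounded steps. The rest of the section proves the upper bound. The difficulty is to control all branches at once, so we pass to diagrams that forget which branch was taken.

\begin{definition}
A \textit{shadow} is an unoriented four-valent graph in a disk, possibly with loops and ends. A \textit{filling} of a shadow is a web obtained by replacing each vertex by two disjoint arcs or by $H$, labeling the edges of the shadow by $1$, and orienting them consistently. The \textit{shadow moves} are the following:
\begin{itemize}
\item[(T)] flip a triangular face, as in the third Reidemeister move;
\item[(B)] collapse a bigon face to a single vertex;
\item[(M)] remove a monogon face, as in the first Reidemeister move;
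\item[(O)] add or remove a loop that bounds an empty disk;
\item[(X)] pinch two arcs on the boundary of a face together into a vertex.
\end{itemize}
\end{definition}

\begin{proposition}
The following hold for rules of a range depending only on $n$.
\begin{itemize}
\item[(a)] A connected closed web of size $N$ can be rewritten, by a tree of height $O(N)$, as a combination of fillings of shadows of size $O(N)$.
\item[(b)] If a shadow move changes $S$ to $S'$, then at most one rule rewrites a given filling of $S$ as a combination of fillings of $S'$.
\end{itemize}
\end{proposition}

\begin{proof}
We use mixed Schur--Weyl duality \cite{KM93}: the $U_q\mathfrak{gl}_n$-invariants in a tensor product of copies of $\Lambda^1$ and its dual are spanned by oriented tangles. By the HOMFLYPT relation, it suffices to take one tangle with the least number of crossings for each matching of incoming with outgoing ends. A crossing is a linear combination of $H$ and two parallel arcs, so a tangle is a combination of fillings of its shadow.

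(a) A loop can be evaluated directly. Otherwise, number the faces by $0,\dots,n-1$ so that each label is congruent modulo $n$ to the number on its right minus the number on its left. Reverse edges so that the larger number is always on the right. Each label now equals this difference, so every vertex is a merge or a split, and is $U_q\mathfrak{gl}_n$-equivariant.

An edge labeled $k$ is a nonzero multiple of the web that splits it into $k$ edges labeled $1$ and merges them again \cite{CKM14}. Make this replacement in the middle of every edge. Each old vertex now lies in a piece of bounded size whose ends are labeled $1$. Rewrite each piece as a combination of fillings.

(b) Move (X) requires no change, and (O) uses the nonzero value of a loop. For the other moves, it is enough that every matching of the ends can be drawn, with the least number of crossings, by smoothing some vertices of the new local shadow. This is clear for two or four ends.

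For six ends, let $s_i$ be the crossing and $u_i$ the cap and cup on strands $i,i+1$. After a rotation, the new triangle is $s_1s_2s_1$. Its reduced subwords give the six permutations. The words $xu_2y$ with $x,y\in\{1,s_1,u_1\}$ give the other nine matchings.
\end{proof}

It remains to remove a closed shadow of size $N$ in $O(N^{3/2})$ shadow moves.

Call a shadow with $2w$ ends \textit{normal} if, for some division of the ends into a bottom half and a top half, it is the diagram of a word $c_1c_2\cdots c_{w-1}$ in which each $c_i$ is empty or has the form $s_is_{i-1}\cdots s_j$. A normal shadow with $\ell$ ends has at most $\ell^2/8$ vertices.

\begin{proposition}
Every shadow can be made normal by shadow moves. If an arc cuts a shadow into two normal shadows with $\ell_1$ and $\ell_2$ ends, then $O((\ell_1+\ell_2)^3)$ moves suffice.
\end{proposition}

\begin{proof}
First consider a normal word on $p$ strands followed by a letter $s_k$. We move the letter to the left. Suppose that it meets $c_i=s_i\cdots s_j$, where $j=i+1$ if $c_i$ is empty. If $k<j-1$ it commutes with $c_i$. If $k=j-1$ it lengthens $c_i$, and if $k=j$ it is absorbed by (B). If $j<k\leq i$, one move (T) changes $c_is_k$ to $s_{k-1}c_i$. Thus at most $p$ moves restore a normal word.

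Next suppose that the last strand of a normal word is closed up on the right. The letter $s_{p-1}$ occurs at most once, so (M) or (O) removes this strand. The fewer than $p$ remaining letters of $c_{p-1}$ are absorbed in at most $p^2$ moves. Consequently, a word of length $t$ on $p$ strands, with any number of its last strands closed up, can be made normal in $O(tp+p^3)$ moves.

Now draw a shadow with $w$ ends at the bottom and $w$ at the top. Suppose that it has $m$ vertices, drawn as crossings, and $c$ maxima and minima, and that it meets each horizontal line in at most $p$ points, where $p\equiv w\pmod 2$. We read it upwards, keeping its strands in the leftmost of $p$ positions and filling the other positions with auxiliary strands.

A vertex is a letter $s_i$. A maximum is a letter $u_i$ followed by $u_{i+1},u_{i+2},\dots$, which carry the new auxiliary pair to the right of the true strands and alter those strands only by an isotopy. A minimum is the same picture upside down. Closing the last $p-w$ positions gives the original shadow together with $O(p+c)$ loops in its rightmost face. Add these loops by (O), and change each $u_i$ to $s_i$ by (X). The resulting word has length $O(m+cp)$. So the shadow can be made normal in $O((m+cp)p+p^3)$ moves.

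Two normal shadows glued along an arc have such a drawing with $p$ and $c$ of order at most $\ell_1+\ell_2$, and with $m\leq(\ell_1+\ell_2)^2$.
\end{proof}

Subdisks will always have boundary transverse to the edges and disjoint from the vertices. Call a shadow \textit{taut} if it has no closed component and if every subdisk that omits at least one vertex satisfies
$$\#\text{vertices}\leq(\#\text{ends})^2.$$
The part of a taut shadow in a subdisk is taut.

\begin{proposition}
A taut shadow $S$ with $m$ vertices and $\ell$ ends can be made normal in $O(m^{3/2}+\ell^3)$ moves.
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty. The \textit{depth} of a face is the least number of edges crossed by a path from it to the boundary of the disk $D$. Let $A$ be a face of maximal depth $d$.

\underline{The depth is at most $20\sqrt m$:}

For $1\leq r\leq d$, the edges between faces of depths $r-1$ and $r$ form a graph with even degrees. A path from $A$ to $\partial D$ crosses this graph an odd number of times. So it contains a simple cycle $Z_r$ enclosing $A$, with $z_r\geq1$ vertices. These cycles have no common edges, so each vertex lies on at most two of them.

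Depths around a vertex differ by at most two. Hence $Z_s$ is disjoint from $Z_r$ when $s\geq r+2$. It lies inside $Z_r$, since a shortest path from a face of depth $r-1$ to $\partial D$ cannot cross $Z_s$.

Put $t_r=\sum_{s\geq r}z_s$. A curve running just inside $Z_r$ crosses at most $2z_r$ edges and encloses at least $t_{r+2}/2$ vertices. Tautness gives $t_{r+2}\leq8z_r^2$. For $r+2\leq d$ it follows that
$$t_r\geq t_{r+2}+\sqrt{t_{r+2}/8},\qquad\text{and so}\qquad \sqrt{t_r}\geq\sqrt{t_{r+2}}+\tfrac17.$$
Since $t_1\leq2m$, we obtain $d\leq14\sqrt{2m}\leq20\sqrt m$.

\underline{There are short balanced cuts:}

We use the spanning tree argument of Lipton and Tarjan \cite{LT79}. The graph $S\cup\partial D$ is connected and has degrees at most four. Choose a breadth-first spanning tree of its dual graph, rooted at the exterior of $D$. The edges that this tree does not cross form a spanning tree $T$ of $S\cup\partial D$.

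Mark any $M\geq2$ vertices of $T$. There is a vertex at which each branch contains at most $M/2$ marks, and the largest such branch contains at least $\max(1,(M-1)/4)$ marks. So some edge $e$ of $T$ leaves at most $4M/5$ marks on either side.

Cross $e$ and follow the dual tree to the root in both directions, drawing the two paths side by side where they overlap. This gives an arc in $D$ that separates the two parts of $T\setminus e$ and crosses at most
$$\rho=40\sqrt m+1$$
edges of $S$. We may use it to balance either the vertices or the ends of $S$.

\underline{The induction:}

We prove a bound $\alpha m^{3/2}+\beta\ell^3$ by lexicographic induction on $(m,\ell)$. We cut along an arc as above, make both pieces normal, and combine them by Proposition 7. Let the pieces have $m_i$ vertices and $\ell_i$ ends.

If $\ell\geq100\rho$, balance the ends. Then $\ell_i\leq0.81\ell$ and $\ell_1+\ell_2\leq1.02\ell$, so $\ell_1^3+\ell_2^3\leq0.7\ell^3$. Also $m_1^{3/2}+m_2^{3/2}\leq m^{3/2}$. Combining the pieces costs $O(\ell^3)$, which is covered if $\beta$ is large. We also take $\beta$ large enough to cover the finitely many shadows with $m\leq1$ and $\ell<100\rho$.

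If $m\geq2$ and $\ell<100\rho$, balance the vertices. Then $m_1^{3/2}+m_2^{3/2}\leq0.9\,m^{3/2}$ and $\ell_i=O(\sqrt m)$. The terms $\beta\ell_i^3$ and the cost of combining are $O(m^{3/2})$, which is covered if $\alpha$ is large compared with $\beta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem 2]
Consider a nonempty closed shadow of size at most $N$, and a disk containing only an innermost component. If this component is a loop, remove it. Otherwise, among the subdisks whose numbers of vertices and ends satisfy $m>\ell^2$, choose one with $m$ minimal. Such subdisks exist, since the whole disk has $\ell=0$.

If $\ell>0$, the shadow in the chosen subdisk is taut. By Proposition 8 we can make it normal in $O(m^{3/2})$ moves. This replaces $m$ vertices by at most $\ell^2/8$ vertices and creates at most $\ell/2$ loops. As $\ell\geq2$, the size drops by at least $m/2$.

If $\ell=0$, shrink the subdisk so that it omits a short piece of an outer edge. The shadow inside is now taut with two ends. Making it normal turns the component into a loop, which we remove.

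In each case we spend $O(\sqrt N)$ moves per unit of size removed. So the shadow disappears after $O(N^{3/2})$ moves. Proposition 6 now gives the bound for connected webs. A general web is evaluated one innermost component at a time.
\end{proof}

\section{Arbitrary vertices and other Lie algebras}

With arbitrary vertex tensors, states can cancel and the proof of Proposition 4 breaks down. We will instead carry a height function backwards, from a child to its parent. For this we need a condition on the rules, stated in terms of cut weights like those of \cite{Kup96}.

Let $\mathfrak{g}$ be simple. Write $V_\mu$ for the simple module of highest weight $\mu$, and $\mu^*$ for the highest weight of its dual. Fix a dominant coweight $\xi$. A path that avoids the vertices of a web pays $\xi(\mu)$ when it crosses an edge labeled $V_\mu$ from left to right, and $\xi(\mu^*)$ when it crosses from right to left. These costs are nonnegative. Let $d_\xi^L(x,y)$ be the least cost of a path from $x$ to $y$ in the disk of a web $L$.

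\begin{definition}
A rule $\langle L\rangle=\sum_jc_j\langle L_j\rangle$ \textit{does not increase cut weights} if
$$d_\xi^{L_j}(x,y)\leq d_\xi^L(x,y)$$
for all $j$, all dominant $\xi$, and all boundary points $x,y$ that are not ends.
\end{definition}

The condition is automatic when no path through $L$ is cheaper than going around its boundary. This is the case when $L$ is a single vertex with its legs, and also for the $SL_3$ circle, bigon and square.

\begin{theorem}
Let $\mathfrak{g}$ have rank at least three. Consider any calculus in which two of the labels have linearly independent highest weights. There is no shrinking reduction system whose rules do not increase cut weights and whose irreducible webs form a basis of every invariant space.
\end{theorem}

\begin{proof}
Suppose that there is such a system, and let the two labels be $V_\lambda$ and $V_\mu$. The Weyl orbit of $\lambda$ spans the weight space, so it contains a weight $\nu$ such that $\lambda,\mu,\nu$ are linearly independent. The dominant coweights span the dual space. Hence we can choose three of them so that $\pi=(\xi_1,\xi_2,\xi_3)$ satisfies
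$$\Delta=\det(\pi\lambda,\pi\mu,\pi\nu)\neq0.$$

Call a real function $f$ on the faces of a web \textit{$\xi$-admissible} if its increase across each edge is at most the cost of that crossing. Choose weight bases of all labels. A nonzero coefficient of the value of a web gives an assignment of weights to its edges that is conserved at the vertices, and hence a height function $h$. The function $\xi\circ h$ is $\xi$-admissible for every dominant $\xi$.

\underline{Two webs with the same value:}

Temporarily adjoin the braidings of labels as vertex types. Take $k$ upward strands labeled $V_\lambda$, and let them cross over $k$ upward strands labeled $V_\mu$. Lay $k$ horizontal strands labeled $V_\lambda$ over all of them. Let $W_1$ be the web in which the first $k^2$ crossings lie below the horizontal strands, and $W_2$ the web in which they lie above. Each has $3k^2$ vertices, and naturality of the braiding gives $\langle W_1\rangle=\langle W_2\rangle$.

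Give each upward strand its highest weight and each horizontal strand the weight $\nu$. We get height functions $h_1$ and $h_2$ with the same boundary values. Let $b$ be the corresponding assignment of basis vectors to the ends.

Every face of $W_i$ lies on a horizontal path from the left boundary to the right boundary that crosses just the $2k$ upward strands. Its cost is $k\xi(\lambda+\mu)$, which is exactly the difference of the values of $\xi\circ h_i$ at its endpoints. Therefore
\begin{equation}
\text{$\xi\circ h_i$ is the only $\xi$-admissible function on $W_i$ with its boundary values.}
\end{equation}
In particular, the weights of all edges are determined by $b$. Their weight spaces are one-dimensional, so the coefficient of $\langle W_i\rangle$ at $b$ has a single term. It is a product of diagonal entries of $R$-matrices, which are powers of $q$, and so it is nonzero.

The images of the dual surfaces of $W_1$ and $W_2$ are complementary halves of the boundary of a parallelepiped with sides $k\lambda$, $k\mu$ and $\pm k\nu$. Thus
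\begin{equation}
|\vol(W_1,\pi\circ h_1)-\vol(W_2,\pi\circ h_2)|=6k^3|\Delta|.
\end{equation}

\underline{A common descendant:}

Each braiding is a combination of webs of the original calculus. This gives finitely many more rules, and they do not increase cut weights. Use them to remove the crossings of $W_1$ and $W_2$, and then reduce completely.

The irreducible webs are linearly independent, so both reductions give the same combination. Some irreducible web $W$ occurring in it has a nonzero coefficient at $b$. By Proposition 1, each $W_i$ is joined to $W$ by a chain of $O(k^2)$ successive children. Choose a height function $h$ on $W$ coming from this coefficient, with the same boundary values as $h_1$ and $h_2$.

\underline{Carrying the heights backwards:}

Suppose that $f$ is $\xi$-admissible on a child obtained by replacing $L$ by $L_j$ in a subdisk $D$. For a face $z$ of $L$, put
$$f'(z)=\min_{x}\big(f(x)+d_\xi^L(x,z)\big),$$
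where $x$ runs over the points of $\partial D$ that are not ends. This function is $\xi$-admissible on $L$ by the triangle inequality. For two such points $x,y$ we have
$$f(y)\leq f(x)+d_\xi^{L_j}(x,y)\leq f(x)+d_\xi^L(x,y).$$
Hence $f'=f$ on $\partial D$. Using $f'$ inside $D$ and $f$ outside gives a $\xi$-admissible function on the parent.

Apply this to the three coordinates of $\pi\circ h$, along each of the two chains. By (2), the functions that we reach on $W_1$ and $W_2$ are $\pi\circ h_1$ and $\pi\circ h_2$. Admissible functions change by a bounded amount across each edge, so by Proposition 3 each step changes the volume by a bounded amount. Both volumes in (3) are therefore within $O(k^2)$ of $\vol(W,\pi\circ h)$. For large $k$ this contradicts (3).
\end{proof}

\begin{thebibliography}{GPPSS23}

\bibitem[CE17]{CE17} H.-C. Chang and J. Erickson, \emph{Untangling planar curves}, Discrete Comput. Geom. 58 (2017).

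\bibitem[CKM14]{CKM14} S. Cautis, J. Kamnitzer and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).

\bibitem[FKK13]{FKK13} B. Fontaine, J. Kamnitzer and G. Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. 149 (2013).

\bibitem[FLL19]{FLL19} C. Fraser, T. Lam and I. Le, \emph{From dimers to webs}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[FS20]{FS20} C. Frohman and A. S. Sikora, \emph{$SU(3)$-skein algebras and webs on surfaces}, arXiv:2002.08151.

\bibitem[GPPSS23]{GPPSS23} C. Gaetz, O. Pechenik, S. Pfannerer, J. Striker and J. P. Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

\bibitem[Hag18]{Hag18} C. Hagemeyer, \emph{Spiders and generalized confluence}, Ph.D. thesis, University of California, Davis, 2018.

\bibitem[Hig20]{Hig20} V. Higgins, \emph{Triangular decomposition of $SL_3$ skein algebras}, arXiv:2008.09419.

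\bibitem[KM93]{KM93} M. Kosuda and J. Murakami, \emph{Centralizer algebras of the mixed tensor representations of quantum group $U_q(gl(n,\mathbb{C}))$}, Osaka J. Math. 30 (1993).

\bibitem[Kup96]{Kup96} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996).

\bibitem[Le18]{Le18} T. T. Q. L\^e, \emph{Triangular decomposition of skein algebras}, Quantum Topol. 9 (2018).

\bibitem[LS21]{LS21} T. T. Q. L\^e and A. S. Sikora, \emph{Stated $SL(n)$-skein modules and algebras}, arXiv:2201.00045.

\bibitem[LT79]{LT79} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979).

\bibitem[Sik05]{Sik05} A. S. Sikora, \emph{Skein theory for $SU(n)$-quantum invariants}, Algebr. Geom. Topol. 5 (2005).

\bibitem[SW07]{SW07} A. S. Sikora and B. W. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. 7 (2007).

\bibitem[SW26]{SW26} Z. Sun and Z. Wang, \emph{Coordinates for $SL_3$-web basis elements in closed surfaces}, arXiv:2602.19445.

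\end{thebibliography}

\end{document}
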